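\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact down-hill current and Edwards-Wilkinson limit for epitaxial
growth with barrier impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations indicate that impurities which block adatom hopping generate a
down-hill current and Edwards-Wilkinson (EW) roughening. We prove both
effects, in suitable limits, for the one-dimensional barrier model extended
to an arbitrary impurity lifetime $\tau$. For long-lived impurities of
coverage $\theta$, the surface converges to the solution of the EW equation
driven by the same deposition noise. This holds for every diffusion rate and
every finite step edge barrier. The EW coefficient depends on neither, and
lies between $(1-\theta)/2\theta^2\tau$ and twice that value. On steep
surfaces without step edge barriers, the current is down-hill for every
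lifetime and impurity flux. For the original lifetime and fast diffusion, we
solve exactly the competition between this current and the step edge barrier.
\end{abstract}

\maketitle

A few foreign atoms can decide whether a crystal grows smooth or rough. In
the classical picture they pin steps, and the steps then
bunch~\cite{pinning}. In molecular beam epitaxy they also alter the motion of
adatoms. This matters because the large scale morphology is governed by the
slope dependent surface current~\cite{villain,kps}. Step edge
barriers~\cite{ES} direct that current up-hill and produce mounds, whereas a
down-hill current is expected to produce Edwards-Wilkinson (EW)
roughening~\cite{EW}.

Amaral and Krug~\cite{AK} simulated a solid-on-solid model in which immobile
impurities act as barriers to diffusion. They measured a down-hill current
and a growth exponent $\beta=0.24\pm0.03$, and explained the current by a
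qualitative argument about moving steps. Their impurities live for one
monolayer time. They expected longer-lived ones to pin the steps and
destabilize the surface, and asked for models with a variable lifetime.

Later work concerned step flow. Krug~\cite{krug02} replaced the impurities by
their mean concentration profile, found preferential attachment to descending
steps, and left open the competition with step edge barriers. Vollmer {\it et
al.}~\cite{vollmer} confirmed that bias numerically, and pointed out that the
neglected impurity fluctuations are large. To our knowledge, neither the sign
of the current nor EW scaling has been derived from the stochastic dynamics
of the barrier model in any regime.

In this Letter we give such derivations, keeping nucleation, pinning and all
fluctuations. For long lifetimes we obtain the EW equation itself, with its
coefficient fixed to within a factor of two. For steep surfaces we obtain the
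sign of the current at every lifetime, including that of Ref.~\cite{AK}, and
the step edge barrier that reverses it. Both results involve ordered limits,
which are stated below.

The model lives on the sites $x\in\mathbb Z$ and is defined by three rules.

{\it i) Deposition and diffusion:} Atoms land on each site at rate $F$. On a
clean site an atom raises the column height $h_x$ by one. The top atom of a
column is mobile if $h_x>h_{x\pm1}$ and no atoms are stored above it (see the
next rule). A mobile atom attempts a hop to each neighbor $y$ at rate $D>0$.
We call $d=h_x-h_y-1\geq0$ the {\it drop} of the hop. Hops with $d>0$ are
accepted with probability $p=\exp(-E_S)$, where $0\leq E_S<\infty$.

{\it ii) Impurities:} A clean site ($\sigma_x=0$) becomes covered
($\sigma_x=1$) at rate $F'>0$. An atom that lands on an impurity is stored on
top of it. With probability $\epsilon\in(0,1]$ the impact removes the
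impurity, and all stored atoms, including the new one, join the column. The
lifetime and the coverage are therefore
\begin{equation}
\tau=\frac1{\epsilon F},\qquad \theta=\frac{F'\tau}{1+F'\tau}.
\end{equation}
If $k_x$ atoms are stored at $x$, the surface height is $H_x=h_x+k_x$.
Initially $k_x=0$, and the $\sigma_x$ are independent with mean $\theta$.

{\it iii) Interactions:} A hop onto a covered site is rejected, so an
impurity pins steps for as long as it lives. Impurities form no bonds and
never change their site.

For $\epsilon=1$ nothing remains stored, $H=h$, and this is the barrier model
of Ref.~\cite{AK}. That paper does not specify what happens to an adatom on
which an impurity lands; here it stays mobile. We realize all processes by
independent Poisson clocks. Each deposition is {\it marked} with probability
$\epsilon$, and a marked deposition removes the impurity if there is one.

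Let $N_y(t)$ count the depositions at $y$. The lattice EW equation
$\partial_th=\nu\nabla^2h+\eta$, driven by the actual shot noise of the beam,
has the solution
\begin{equation}
\label{EW}
h^{\rm EW}_x(t)=\sum_y\int_0^t g_{\nu(t-t')}(x-y)\,[dN_y(t')-F\,dt'],
\end{equation}
where $g_a$ has the Fourier transform $\hat g_a(q)=\exp[-2a(1-\cos q)]$. Its
variance is asymptotic to $F(t/2\pi\nu)^{1/2}$ for $\nu t\to\infty$. Tilted
surfaces will descend to the right, so a positive current is down-hill.

{\bf Theorem 1} (long lifetimes). {\it Fix $F$, $D$, $E_S$ and
$\theta\in(0,1)$. There is a number $\gamma$, depending only on $\theta$ and
given by Eq.~(\ref{var}), with
\begin{equation}
\label{bounds}
\frac{1-\theta}{2\theta^2}\leq\gamma\leq\frac{1-\theta}{\theta^2},
\end{equation}
such that the following holds for $\nu=\gamma/\tau$ and $t=s\tau$.

(a) For growth on a flat substrate, $h_x(0)=0$,
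\begin{equation}
\label{main}
\lim_{s\to\infty}\lim_{\epsilon\to0}
\frac{\langle[H_x(t)-Ft-h_x^{\rm EW}(t)]^2\rangle}
{\langle h_x^{\rm EW}(t)^2\rangle}=0 .
\end{equation}

(b) Let $h_x(0)=-mx$, with integers $m$ such that $m\sqrt\epsilon$ has a
finite positive limit. The net number $Q(t)$ of atoms that cross a bond to
the right satisfies}
\begin{equation}
\label{cur}
\lim_{s\to\infty}\lim_{\epsilon\to0}\frac{\langle Q(t)\rangle}{\nu mt}=1 .
\end{equation}

Equation~(\ref{main}) compares the two surfaces for the same realization of
the noise. It gives the width $W^2\simeq F(t/2\pi\nu)^{1/2}$, hence
$\beta=1/4$, and also the full EW height correlation function on the scale
$\sqrt{\nu t}$. Part (b) shows that the same $\nu$ governs the current. The
tilt there has the order $\sqrt{F\tau}$ of the height differences that the
noise builds up during one lifetime.

{\bf Theorem 2} (steep surfaces). {\it Let the initial step heights
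$h_{x-1}-h_x$ be independent and geometrically distributed on
$\{0,1,\dots\}$, with mean $m$. At fixed $t$ the mean current is
\begin{equation}
\label{virial}
j(m,t)=J(t)/m+O(m^{-2}).
\end{equation}

(a) If $E_S=0$, then $J(t)>0$ for all $t>0$, $D$, $F'$ and $\epsilon$.

(b) For $\epsilon=1$, $J(t)$ has a limit $J$ as $t\to\infty$, and $J>0$ if
$E_S=0$.

(c) For $\epsilon=1$ and $D\to\infty$, $J$ is given for all $f=F'/F$ and
$E_S$ by the linear equations (\ref{flux}) and (\ref{system}). In particular
\begin{equation}
\label{small}
\frac JF=\frac{7-1/\sqrt5}{6}\,f-\frac{E_S}{3}+O(f^2+E_S^2),
\end{equation}
so for small $f$ the current reverses at $E_S\simeq3.28\,F'/F$. For
$F'\geq F$ it is down-hill for every finite $E_S$.}

In the proofs we set $F=1$. We begin with Theorem 1, whose mechanism is as
follows. The impurities cut the surface into compartments. Each compartment
levels itself, since atoms descend but never climb. When an impurity
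disappears, two compartments merge and level again, which carries mass
down-hill. A step edge barrier slows the leveling but does not change its
outcome. Steps 1--3 reduce the dynamics to this averaging rule, and steps
4--6 solve it.

{\it 1) Finite boxes:} Measure time by $r=t/\tau\in[0,s]$. The {\it
environment} $\omega$ consists of the initial $\sigma$, the impurity clocks
and the marked depositions. In the time $r$ these two kinds of clock have
rates $\phi=\theta/(1-\theta)$ and $1$, so the law of $\omega$ does not
depend on $\epsilon$. The environment determines $\sigma$ at all times. It is
independent of the hopping clocks and of the unmarked depositions $N^0$,
whose rate is $F_0=1-\epsilon$.

No atom crosses a bond whose two ends stay covered throughout $[0,s]$. Each
bond has this property with probability $\theta^2e^{-2s}$, so these bonds
divide the line into finite boxes. Let the box containing the origin have $n$
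sites and $n_e$ rings of the environment clocks, which we call {\it events}.
All moments of $n$ and $n_e$ are finite. Until the end of step 3 we fix
$\omega$, work in this box, and write $\|\cdot\|$ for the Euclidean norm.

Put $z_x=H_x-F_0t$ and $Y=\|z\|^2$. A hop involves two sites without stored
atoms, so a hop with drop $d$ lowers $Y$ by exactly $2d$. An unmarked
deposition at $x$ raises $Y$ by $2z_x+1$. Together with the drift $-F_0$,
these depositions raise $Y$ at the mean rate $F_0n$. Between events,
therefore,
\[
\frac d{dt}\langle(Y+1)^2\rangle_\omega
\leq\Big\langle2n(Y+1)+\sum_x(2z_x+1)^2\Big\rangle_\omega
\leq10n\langle Y+1\rangle_\omega ,
\]
and $\langle(Y+1)^2\rangle_\omega^{1/2}$ grows at a rate of at most $5n$. An
event changes $\|z\|$ by at most one, and $Y(0)\leq m^2n^3$. Minkowski's
inequality gives
\begin{equation}
\label{moment}
\langle\|z(t)\|^4\rangle_\omega^{1/4}\leq C_\omega\sqrt\tau
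\qquad(t\leq s\tau),
\end{equation}
where $C_\omega$ is a polynomial in $n$ and $n_e$ that is independent of
$\epsilon$.

{\it 2) Leveling:} A {\it block} is a maximal run of clean sites, or a single
covered site. Let $P$ be the orthogonal projection that replaces a profile by
its averages over the current blocks. We claim that for each $r\in(0,s]$,
just before the time $r\tau$,
\begin{equation}
\label{flat}
\|(1-P)z\|/\sqrt\tau\to0\quad\text{in probability as }\epsilon\to0 .
\end{equation}

It suffices to consider one block $B$ of $\ell\geq2$ sites. Let $r_0<r$ be
the time of the previous event, or zero if there is none. Take
$0<\delta<r-r_0$ and $I=[(r-\delta)\tau,r\tau-1]$. Call $B$ {\it isolated} if
both covered sites next to it carry stored atoms and have columns $h$ lower
than all columns of $B$. A covered column cannot grow. By (\ref{moment}), at
a time $t\in I$ these two columns have heights at most
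$F_0r_0\tau+O(\sqrt\tau)$, while those of $B$ have heights
$F_0t+O(\sqrt\tau)$. One deposition after $r_0\tau$ suffices to store an
atom. Hence $B$ is isolated with a probability that tends to one, uniformly
on $I$.

The {\it depth} of a column is its distance below the highest column of $B$.
For integers $K<K'$, say that $B$ has a {\it gap} $(K,K']$ if it is isolated,
no depth lies in $(K,K']$, and some depth exceeds $K'$. In that case there
are neighbors $x,y\in B$ whose depths are at most $K$ and greater than $K'$,
respectively. Suppose that during the next unit of time the only clocks to
ring in the box produce $K+1$ depositions at $x$, followed by an attempted
hop from $x$ to $y$. The atom is then mobile, and its drop exceeds $K'$. This
sequence, with the hop accepted, has a probability of at least some $q_K>0$
that does not depend on $K'$ or on $\epsilon\leq1/2$.

On the other hand, the balance for $Y$ bounds the mean sum of all drops in
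$[(r-\delta)\tau,r\tau)$ by $(C_\omega^2+n\delta)\tau/2$. Thus
\begin{equation}
q_KK'\int_I{\rm Prob}\{\text{gap }(K,K']\text{ at time }t\}\,dt
\leq(C_\omega^2+n\delta)\tau/2 .
\end{equation}
We can therefore choose $0=K_0<K_1<\dots<K_\ell$ successively, independently
of small $\epsilon$, so that each gap $(K_i,K_{i+1}]$ has probability at most
$\delta/\ell$ on average over $I$. There are fewer than $\ell$ nonzero
depths. If $B$ is isolated and some depth exceeds $K_\ell$, one of these
$\ell$ gaps must then occur. So for small $\epsilon$ there is a time
$t'\in I$ at which, with probability at least $1-2\delta$, the block is
isolated and all depths are at most $K_\ell$.

In that case no atom hops into or out of $B$ between $t'$ and $r\tau$. The
quantity $V=\sum_{x\in B}[(1-P)z]_x^2$ is not raised by hops, and deposition
raises it at the mean rate $F_0(\ell-1)$. By Markov's inequality, just before
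$r\tau$,
\[
{\rm Prob}\{V>\sqrt\delta\,\tau\}\leq
2\delta+\frac{\ell K_\ell^2+\ell\delta\tau}{\sqrt\delta\,\tau}.
\]
Letting $\epsilon\to0$ and then $\delta\to0$ proves (\ref{flat}).

{\it 3) Reduction to averaging:} Define a linear process by $u(0)=Pz(0)$,
by $du=P(dN^0-F_0dt)$ between events, and by $u\to Pu$ with the new $P$ at
each event. The error $e=z-u$ satisfies $(1-P)e=(1-P)z$, and $Pe=0$
initially. Between events, $Pe$ changes only when an atom hops out of a
covered column. Such hops stop as soon as an atom is stored there, so their
mean number is at most $2D/F_0$ per impurity. Just after an event, $\|Pe\|$
exceeds the previous value of $\|e\|$ by at most one. Induction over the
events, using (\ref{flat}), shows that $\|e(s\tau)\|/\sqrt\tau\to0$ in
probability.

The derivation of (\ref{moment}) also applies to $u$, because projections do
not increase the norm. These fourth moment bounds allow us to pass to second
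moments and average over $\omega$:
\begin{equation}
\label{err}
\langle n\|e(s\tau)\|^2\rangle=o(\tau).
\end{equation}

Let $G(r,r')$ be the time-ordered product of the projections in force from
$r'$ to $r$. It is doubly stochastic, and
\[
u(s\tau)=G(s,0)H(0)+\int_0^{s\tau}G(s,t/\tau)\,[dN^0(t)-F_0\,dt].
\]
Put $\pi_r(x)=G(r,0)_{x0}$. The projections are symmetric, and $\sigma$ is
stationary and reversible. Hence row $0$ of $G(s,s-r)$ has the same law as
$\pi_r$. The marked depositions contribute a variance of at most $s$ to
(\ref{EW}), and $(1-F_0)t=s$. For the flat substrate, (\ref{err}) and the
variance formula for Poisson integrals give
\begin{equation}
\label{iso}
\lim_{\epsilon\to0}\frac{\langle(H_0-t-h_0^{\rm EW})^2\rangle}{\tau}
=\int_0^s\langle\|\pi_r-g_{\gamma r}\|^2\rangle\,dr .
\end{equation}

For the tilted substrate, the flow across the bond $(0,1)$ is
$Q=\sum_{x\geq1}[H_x(t)-H_x(0)-N_x(t)]$, summed over the box. Let $X_r$ have
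the law $\pi_r$ given $\omega$; its averaged law is symmetric. Then
\begin{equation}
\label{einstein}
\langle Q\rangle
=\sum_{y\leq0<x}\langle G_{xy}H_y(0)-G_{yx}H_x(0)\rangle+o(\sqrt\tau)
=\frac m2\langle X_s^2\rangle+o(\sqrt\tau),
\end{equation}
with $G=G(s,0)$. Both $D$ and $E_S$ have dropped out.

The process $u$ is a relative of the random average and averaging
processes~\cite{RAP}, here in an environment with memory. The variable $X_r$
describes a fast random walk on dynamical percolation~\cite{dynperc}. We
analyze it with Nash's method~\cite{nash} and the martingale method for
reversible processes~\cite{KV}.

{\it 4) Spreading of the propagator:} Let $S(r)=\langle\|\pi_r\|^2\rangle$.
Let $A_i(r)$ be the mean sum of $(\nabla\pi_r)^2$ over bonds with exactly $i$
covered ends; clearly $A_0=0$. The arrival of an impurity leaves $\pi$
unchanged. A removal changes it by some $\Delta\pi$ and, being an orthogonal
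projection, lowers $\|\pi\|^2$ by $\|\Delta\pi\|^2$. It also equalizes the
uncovered site with each of its clean neighbors, so each such bond had
$(\nabla\pi)^2\leq2\|\Delta\pi\|^2$. On a doubly covered bond $\nabla\pi$ is
frozen. These facts give
\[
A_1\leq-4\frac{dS}{dr},\qquad \frac{dA_2}{dr}=\phi A_1-2A_2 .
\]
Integrating, and using $A_2\leq4S$, we find
\begin{equation}
\label{grad}
\int_r^\infty\langle\|\nabla\pi_{r'}\|^2\rangle\,dr'\leq(6+2\phi)S(r).
\end{equation}
Every probability vector obeys
$\|\pi\|^4\leq(\max\pi)^2\leq2\|\pi\|\,\|\nabla\pi\|$. By Jensen's
inequality, $S^3\leq4\langle\|\nabla\pi\|^2\rangle$. Since $S$ is
nonincreasing, (\ref{grad}) implies $rS(2r)^3\leq4(6+2\phi)S(r)$. The
function $U(r)=\sqrt r\,S(r)$ thus satisfies $U(2r)^3\leq{\rm const}\cdot
U(r)$, and $U\leq1$ for $r\leq1$. Iteration shows that it is bounded:
\begin{equation}
\label{nash}
S(r)\leq{\rm const}/\sqrt r .
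\end{equation}

{\it 5) The diffusion coefficient:} Consider a walker that occupies a block,
initially the one containing the origin. When the partition changes, it
passes from $B$ to $B'$ with probability $|B\cap B'|/|B|$. A uniformly chosen
site of its block has the law $\pi_r$, and we take it as $X_r$. The pair
$(\sigma,B)$ obeys detailed balance with the weight $|B|$ times the product
measure of $\sigma$. Modulo translations it is thus a stationary reversible
process, and the impurities seen from $X_r$ have the product law.

The observables of this process form the space ${\cal H}$ of square
integrable functions $\chi(\sigma)$ that are unchanged when the origin is
moved within its block. A uniform site of $B$ falls in $B'$ with exactly the
transition probability above. The Dirichlet form is therefore that of the
independent impurity flips,
\[
{\cal E}(\chi)=\theta\sum_x\langle(\partial_x\chi)^2\rangle,\qquad
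\partial_x\chi=\chi|_{\sigma_x=1}-\chi|_{\sigma_x=0},
\]
restricted to ${\cal H}$. For any square integrable function of $\sigma$, the
Efron-Stein inequality~\cite{efron} reads
\begin{equation}
\label{gap}
{\rm Var}\,\chi\leq\theta(1-\theta)\sum_x\langle(\partial_x\chi)^2\rangle
=(1-\theta)\,{\cal E}(\chi).
\end{equation}
Hence the process is ergodic, and its generator ${\cal L}$ has a spectral gap.

Let $c(\sigma)$ be the midpoint of the block containing the origin. The drift
$b\in{\cal H}$ of the walker's midpoint is the block average of the drift of
$c$ under the flips. So $\langle b\chi\rangle=-{\cal E}(c,\chi)$ for all
$\chi\in{\cal H}$, and in particular $\langle b\rangle=0$. Because of the gap
there is a $\chi^*\in{\cal H}$ with $-{\cal L}\chi^*=b$. This is the Euler
equation for minimizing ${\cal E}(c+\chi)$. The midpoint plus $\chi^*$ is a
martingale $M_r$ with stationary ergodic increments, and its variance grows
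at the rate $2\gamma$, where
\begin{equation}
\label{var}
\gamma=\min_{\chi\in{\cal H}}{\cal E}(c+\chi).
\end{equation}
The difference $X_r-M_r$ has a bounded second moment. Therefore
$\langle X_s^2\rangle/2s\to\gamma$, and (\ref{einstein}) yields (\ref{cur}).

To bound $\gamma$, let $l_\pm$ be the numbers of consecutive clean sites on
the two sides of the origin. They are independent and geometric, with mean
$(1-\theta)/\theta$ and variance $(1-\theta)/\theta^2$. The function $c$
averages to zero as the origin runs through a block, so it is orthogonal to
${\cal H}$. Hence
\[
{\rm Var}(c+\chi)\geq\langle c^2\rangle
=\frac{1-\theta}{4}\langle(l_+-l_-)^2\rangle=\frac{(1-\theta)^2}{2\theta^2},
\]
and (\ref{gap}) gives the lower bound in (\ref{bounds}). For the upper bound
take $\chi=0$. By translation invariance we may flip the origin and sum the
squared shifts of the midpoint over the sites of the merged block:
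\[
{\cal E}(c)=\frac\theta4
\big\langle l_-(l_++1)^2+l_+(l_-+1)^2+(l_+-l_-)^2\big\rangle
=\frac{1-\theta}{\theta^2}.
\]

{\it 6) Convergence to the heat kernel:} We use the martingale central limit
theorem~\cite{helland}. It states that $M_r/\sqrt r$ tends to a centered
Gaussian of variance $\Sigma$ if the predictable quadratic variation divided
by $r$ tends to $\Sigma$ in probability, and if, for each $\delta>0$, jumps
larger than $\delta\sqrt r$ contribute $o(r)$ to the variance. For $M$ both
conditions hold with $\Sigma=2\gamma$, by stationarity and ergodicity.

Now take a second walker $X'$, with martingale $M'$, which is independent of
the first given $\omega$. Let $a_x^2$ be the flip rate at $x$ times the mean
square jump of $M$ at that flip, so that $\langle\sum_xa_x^2\rangle=2\gamma$.
The covariation rate of $M$ and $M'$ is at most $\sum_xa_xa'_x$ in absolute
value. If $|X-X'|>2K$, every site is farther than $K$ from one of the
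walkers. The Cauchy-Schwarz inequality gives
\[
\Big\langle\sum_xa_xa'_x\Big\rangle\leq
2\Big[2\gamma\Big\langle\sum_{|x-X|>K}a_x^2\Big\rangle\Big]^{1/2}
+\Big\langle\mathbf 1_{|X-X'|\leq2K}\sum_xa_x^2\Big\rangle .
\]
The first term does not depend on $r$ and vanishes as $K\to\infty$. In the
second, the sum has a fixed integrable law, and the indicator is nonzero with
probability at most $(4K+1)S(r)\to0$. The covariation is thus $o(r)$ in the
mean, and the theorem applies to $M-M'$ with $\Sigma=4\gamma$. In Fourier
space,
$\langle\hat\pi_r(\kappa/\sqrt r)\rangle\to e^{-\gamma\kappa^2}$ and
$\langle|\hat\pi_r(\kappa/\sqrt r)|^2\rangle\to e^{-2\gamma\kappa^2}$. Hence
\begin{equation}
\label{clt}
\big\langle|\hat\pi_r(\kappa/\sqrt r)-e^{-\gamma\kappa^2}|^2\big\rangle\to0 .
\end{equation}

Finally, apply Parseval's identity to the right hand side of (\ref{iso}) and
divide by $\sqrt s$. Times $r<\delta s$ contribute $O(\sqrt\delta)$, by
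(\ref{nash}). Times $r\geq\delta s$ with $|q|>K/\sqrt s$ contribute
$O(K^{-2}\delta^{-1/2})$, by (\ref{grad}) and (\ref{nash}). (The kernel
$g_{\gamma r}$ obeys bounds of the same form.) The rest is an integral of a
bounded function over a bounded region in the variables $r/s$ and $q\sqrt s$,
and it tends to zero by (\ref{clt}). Letting $s\to\infty$, $K\to\infty$ and
$\delta\to0$ in turn shows that (\ref{iso}) is $o(\sqrt s)$. Since
$\langle(h_0^{\rm EW})^2\rangle/\tau\simeq(s/2\pi\gamma)^{1/2}$, Theorem 1 is
proved.

We turn to Theorem 2. On a steep staircase an atom can move only at the rare
places where two adjacent columns have nearly equal heights, and these places
can be treated one at a time.

{\it 1) Reduction to three columns:} Fix $t$. Call a site idle if neither its
deposition clock nor a hopping clock on one of its bonds rings before $t$.
The interval between the nearest idle sites with $x\leq-2$ and $x\geq2$
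evolves independently of the outside. Its length $n$ and its number $n_c$ of
clock rings have finite moments of all orders, and are independent of the
initial heights. No step height in it changes by more than $2n_c$.

Column $0$ can thus become mobile only if $h_{-1}-h_0\leq2n_c$ initially.
Each such value has probability $1/m+O[(n_c+1)/m^2]$. The probability that,
in addition, a second step in the interval is at most $2n_c+1$ is
$O[n(n_c+1)^2/m^2]$. If this does not happen, only column $0$ ever emits
atoms, and all its hops to the right have a positive drop. Since the hopping
rates are bounded, (\ref{virial}) follows.

Here $J(t)$ is the net hopping rate to the right in the following
three-column problem, summed over the initial values $0,-1,-2,\dots$ of
$v=h_0-h_{-1}$. Column $0$ is mobile if $v\geq1$ and $k_0=0$. A hop to the
right requires $\sigma_1=0$, has rate $Dp$, and lowers $v$ by one. A hop to
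the left requires $\sigma_{-1}=0$, has rate $D$ for $v=1$ and $Dp$ for
$v\geq2$, and lowers $v$ by two.

{\it 2) Sign of the current:} Let $p=1$, and label the states by the pair
$\sigma_{-1}\sigma_1$. The pairs $00$ and $11$ carry no net current, so
\begin{equation}
\label{diff}
J(t)=D\sum_{v(0)\leq0}
\big[{\rm Prob}\{\text{mobile},10\}-{\rm Prob}\{\text{mobile},01\}\big].
\end{equation}
Decompose both terms according to the last time at which the pair changed,
and the history before that time. The pairs $10$ and $01$ are entered from
$00$ at the same rate $F'$, and from $11$ at the same rate $\epsilon$. Both
are left at the rate $F'+\epsilon$, and they have equal initial weights. It
remains to compare the two continuations of a common history.

Couple them by using the same depositions and impurity arrivals at site $0$.
Let one clock drive the right hops in the copy $10$ and the left hops in the
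copy $01$. At the start $v_{10}\geq v_{01}$, because uncovering site $-1$
raises its column. This order persists. Column $-1$ is frozen in the copy
$10$ and can only grow in the copy $01$. A joint hop lowers $v_{10}$ by one
and $v_{01}$ by two. If only one copy can hop, then $v_{10}\geq1>v_{01}$, and
the order survives the hop.

Thus the copy $10$ is mobile whenever the copy $01$ is. With positive
probability it alone is mobile: start both at $v=0$ with site $0$ clean,
deposit one atom at site $0$, deposit one at site $-1$ in the copy $01$, and
let no other clock ring. This proves part (a). It is a microscopic
counterpart of the moving-step argument of Ref.~\cite{AK}.

{\it 3) Long times:} Let $\epsilon=1$, so that $\theta=f/(1+f)$, and let $p$
be arbitrary. Then $(v,\sigma_{-1},\sigma_1)$ is an irreducible Markov chain.
For $v\leq0$ the variable $v$ performs a simple symmetric random walk. For
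$v\geq2$ it has the drift $-3Dp(1-\theta)$ after averaging over the
impurities, so its excursions to positive values have finite mean duration.
The chain is therefore null recurrent. Its invariant measure
$w_{\sigma_{-1}\sigma_1}(v)$ is unique up to a factor, and has finite mass on
$v\geq0$.

Let $\rho(v)$ be the sum of $w$ over the four pairs, and let $j_\pm(v)$ be
the fluxes of right and left hops out of $v$. Balance across the cut between
$v-1$ and $v$ reads
\begin{equation}
\label{cut}
\rho(v-1)=\rho(v)+j_+(v)+j_-(v)+j_-(v+1).
\end{equation}
So $\rho$ is nonincreasing, and it is constant for $v\leq-1$; we set this
constant to one. Summing (\ref{cut}) shows that the total fluxes satisfy
$J_++2J_-=1$.

Put $\alpha=w_{10}+w_{11}$ and $\zeta=w_{01}+w_{11}$. The balance equations
at negative $v$ are
\begin{align*}
(2+f)\alpha(v)&=\alpha(v-1)+f &&(v\leq-1),\\
(3+f)\zeta(v)&=\zeta(v-1)+\zeta(v+1)+f &&(v\leq-2),\\
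(3+2f)w_{11}(v)&=w_{11}(v-1)+f[\alpha(v)+\zeta(v)] &&(v\leq-1).
\end{align*}
Let $\lambda\in(0,1)$ solve $\lambda+1/\lambda=3+f$. For $v\leq-1$ the bounded
solutions are
\begin{equation}
\label{left}
\alpha=\theta,\qquad \zeta=\theta+y\lambda^{-v},\qquad
w_{11}=\theta^2+\frac{fy\lambda^{1-v}}{1+f\lambda},
\end{equation}
with one unknown constant $y$.

The initial measure in the definition of $J(t)$ has unit weight at each
$v\leq0$, with independent impurities. By (\ref{left}), its density with
respect to $w$ is bounded and tends to one as $v\to-\infty$. The density at
time $t$ is the mean of the initial density under the time-reversed chain.
That chain is also null recurrent, and $w$ has finite mass on every half line
$v\geq-K$, so the reversed chain tends to $v=-\infty$ in probability. The
density therefore tends to one boundedly, and $J(t)\to J=J_+-J_-$. The
decomposition and coupling of step 2 apply equally to the invariant measure,
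and give $J>0$ for $p=1$. This proves part (b).

{\it 4) Fast diffusion:} Since $J_++2J_-=1$, the states in which a hop is
possible have total weight at most $1/Dp$. For $v\geq1$ we also have
$3w_{11}(v)=w_{11}(v-1)+f[w_{10}(v)+w_{01}(v)]$. Consider any limit point of
$w$ as $D\to\infty$, and write $w_{ab}$ for its values at $v=0$. For $v\geq1$
only $w_{11}(v)=3^{-v}w_{11}$ survives. By (\ref{cut}) the hopping flux out
of levels above $v$ is at most $\rho(v)$, so no flux is lost at infinity.

In this limit hops are instantaneous, and they are triggered in three ways.
A deposition at site $0$ when $v=0$ produces one hop, unless the pair is
$11$; for the pair $00$ the hop goes to the right with probability $p/(1+p)$.
A deposition at site $1$ in the state $(v,11)$ with $v\geq1$ releases $v$
right hops and ends at $v=0$. A deposition at site $-1$ in that state
releases $\lfloor v/2\rfloor$ left hops, and ends at $0$ for odd $v$ and at
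$-1$ for even $v$.

The sums of $3^{-v}$ over odd and even $v\geq1$ are $3/8$ and $1/8$. Also
$\sum v3^{-v}=3/4$ and $\sum\lfloor v/2\rfloor3^{-v}=3/16$. Hence
\begin{equation}
\label{flux}
J_+=\frac{p\,w_{00}}{1+p}+w_{10}+\frac34w_{11},\qquad
J_-=\frac{w_{00}}{1+p}+w_{01}+\frac3{16}w_{11},\qquad J=J_+-J_- .
\end{equation}
The five unknowns $w_{ab}$ and $y$ satisfy
\begin{subequations}
\label{system}
\begin{align}
J_++2J_-&=1,\label{s1}\\
w_{10}+\tfrac32w_{11}&=\theta+f(w_{00}+w_{01}),\label{s2}\\
2w_{01}+\tfrac98w_{11}&=\theta+y,\\
3w_{01}+\tfrac{21}8w_{11}&=\theta+\lambda y+f(w_{00}+w_{10}),\\
3w_{11}&=\theta^2+\frac{f\lambda^2y}{1+f\lambda}+f(w_{10}+w_{01}).
\end{align}
\end{subequations}
The last four lines are the balance equations for $\alpha(0)$, $\zeta(-1)$,
$\zeta(0)$ and $w_{11}(0)$. Any solution, extended by (\ref{left}) and by
$w_{11}(v)=3^{-v}w_{11}$, is a bounded solution of all balance equations of
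the limiting chain. That chain is irreducible and recurrent, so the solution
is unique and the limit $D\to\infty$ exists.

At $f=0$ the system is nonsingular. Its solution is $w_{00}=(1+p)/(2+p)$ with
all other unknowns zero, which gives the up-hill current $J=-(1-p)/(2+p)$ of
the pure model. For $p=1$ and to first order in $f$, we may put
$\lambda=(3-\sqrt5)/2$, and we obtain
\[
w_{11}=0,\qquad w_{10}=\frac53f,\qquad
w_{01}=\frac{5/3-\lambda}{3-2\lambda}f=\Big(\frac12+\frac1{6\sqrt5}\Big)f .
\]
These two expansions give (\ref{small}).

Lastly, suppose that $J\leq0$. Then (\ref{s1}) gives $J_+\leq1/3\leq J_-$.
The left hand side of (\ref{s2}) is at most $2J_+\leq2/3$. On the right hand
side, $w_{00}+w_{01}\geq J_--J_+/4\geq1/4$. Hence $\theta+f/4\leq2/3$, which
fails for $f\geq1$. This completes the proof of Theorem 2.

Pinning by long-lived impurities is thus compatible with a down-hill current
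and with EW growth, in contrast to the expectation in Ref.~\cite{AK}. The two
regimes respond quite differently to a step edge barrier. On steep surfaces,
dilute short-lived impurities compensate only a barrier of order $F'/F$. In
Theorem 1 the flux $F'=\epsilon F\theta/(1-\theta)$ tends to zero, and yet
every finite barrier is overcome. The price is a large amplitude of the
roughness, since $\nu$ is proportional to $1/\tau$.

Some questions remain. In Theorem 1 the lifetime is sent to infinity before
$t/\tau$. We have not proved EW scaling for $t\to\infty$ at a fixed lifetime,
and in particular not for $\epsilon=1$. The proof also uses our rule that
atoms landing on a surviving impurity stay at that site, and other rules may
behave differently. In Theorem 2 the slope is sent to infinity before the
time. A down-hill current that decreases with the slope should eventually
cause step bunching~\cite{kps,krug02}, so the late evolution of steep
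surfaces at a fixed lifetime requires a separate analysis.

\end{document}
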